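\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newcommand\la{\lambda}
\newcommand\id{\mathrm{id}}
\newcommand\br{\mathbb{R}}
\newcommand\bc{\mathbb{C}}
\newcommand\bh{\mathbb{H}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Span{\operatorname{Span}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\SO{\mathrm{SO}}
\newcommand\SU{\mathrm{SU}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\sN{\mathsf{N}}
\newcommand\cC{\mathcal{C}}
\newcommand\ag{\mathfrak a}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\z{\mathfrak z}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\s{\mathfrak s}
\newcommand\tg{\mathfrak t}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\spg{\mathfrak{sp}}
\newcommand\Ng{\mathfrak{N}}
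\newcommand\Pg{\mathfrak{P}}
\newcommand\ip{{\langle\cdot,\cdot\rangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand\thetheorema{\Alph{theorema}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[Non-singular geodesic orbit nilmanifolds: a short proof]{A short proof of the classification of non-singular geodesic orbit nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nilmanifold has the \emph{geodesic orbit} property when each of its geodesics is traced out by a one-parameter group of isometries. Nikolayevsky and Ziller classified the non-singular nilmanifolds with this property. We give a short proof of their theorem, based on a computation with the weights of a torus and on a trace inequality. It does not use the Radon--Hurwitz bound, tables of principal isotropy groups, or the earlier classification of geodesic orbit groups of H-type.
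\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Following Kowalski and Vanhecke \cite{KV}, one says that a Riemannian manifold is a \emph{geodesic orbit} (GO) manifold when all of its geodesics are orbits of one-parameter groups of isometries. The monograph \cite{BN} surveys the subject. Here we are concerned with GO nilmanifolds, whose study was turned into a problem of linear algebra by Gordon \cite{Gor}. We begin by recalling how.

Let $\n$ be a $2$-step nilpotent Lie algebra with an inner product, and put $\z=[\n,\n]$ and $\ag=\z^\perp$. The formula $\langle J_ZX,Y\rangle=\langle Z,[X,Y]\rangle$ identifies $\z$ with a subspace $V=\{J_Z\mid Z\in\z\}$ of $\so(\ag)$, and so gives $V$ an inner product $\ip$. The pair $(V,\ip)$ determines the metric Lie algebra $\n$. Its \emph{skew-symmetric normalizer} is
\[
\Ng=\{N\in\so(\ag)\mid [N,V]\subset V \text{ and } (\ad_N)_{|V} \text{ is skew-symmetric}\}.
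\]
For $J\in V$ we write $\Ng_J=\{N\in\Ng\mid [N,J]=0\}$.

\begin{definition*}
We call $(V,\ip)$ a \emph{GO-pair}, and $\ip$ an \emph{admissible} inner product on $V$, if
\begin{equation}\label{eq:GO}
JX\in\Ng_JX\qquad\text{for all } J\in V,\ X\in\ag .
\end{equation}
\end{definition*}

\begin{theorema}[{\cite[Theorems~2.2 and~2.10]{Gor}}]
A simply connected, non-abelian nilpotent Lie group with a left-invariant metric is a GO manifold exactly when it is $2$-step nilpotent and $(V,\ip)$ is a GO-pair.
\end{theorema}

The subspace $V$, or the pair, is \emph{non-singular} if $V\setminus\{0\}$ consists of invertible operators. This holds in particular if $V$ is of \emph{Clifford type}, that is, has a basis of anticommuting complex structures. Riehm \cite{Rie} and Lauret \cite{Lau} determined the GO-pairs of Clifford type, and Nikonorov \cite{Nik} found continuous families of other non-singular GO-pairs with $\dim V=2$. The full classification is due to Nikolayevsky and Ziller \cite{NZ1}, who have also treated the weakly symmetric case \cite{NZ2}.

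To state their result, write $L_a$ for left multiplication by a quaternion $a\in\bh$, and regard $\Im\bh$ as the Lie algebra $\so(3)$. Let $J_1,\dots,J_7$ be anticommuting orthogonal complex structures on $\br^8$, and put $J'=J_7\cos\theta+J_6J_7\sin\theta$. All identifications of Euclidean spaces are isometric.

\begin{theorem}[{\cite[Theorem~1]{NZ1}}]\label{th:class}
A non-singular GO-pair $(V,\ip)$ which is not of Clifford type has one of the following forms.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\dim V=1$, and $V$ is spanned by an invertible element of $\so(\ag)$.

\item $\dim V=2$, $\ag=\bh^p$, and $V$ is spanned by $(L_{a_1},\dots,L_{a_p})$ and $(L_{b_1},\dots,L_{b_p})$, with $a_s,b_s\in\Im\bh$ linearly independent for each $s$.

\item $\dim V=3$, and either
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\ag=\bh^p$, and $V$ is spanned by $(L_{a_1},\dots,L_{a_p})$, $(L_{b_1},\dots,L_{b_p})$ and $(L_{c_1},\dots,L_{c_p})$, with $a_s,b_s,c_s$ a basis of $\Im\bh$ for each $s$; or
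\item $\ag=\bh^p\oplus W$ with $p\ge0$ and $W\ne0$, and
\[
V=\{(\la_1L_a,\dots,\la_pL_a,\rho(a))\mid a\in\Im\bh\}.
\]
Here all $\la_s\neq0$, and $\rho\colon\so(3)\to\so(W)$ is a representation whose irreducible summands are quaternionic and of dimension greater than $4$.
\end{enumerate}

\item $\dim V=6$, $\ag=\br^8$, and $V=\Span(J_1,\dots,J_5,J')$ with $0<\theta<\pi/2$.

\item $\dim V=7$, $\ag=\br^8$, and $V=\Span(J_1,\dots,J_6,J')$ with $0<\theta<\pi/2$.
\end{enumerate}
\end{theorem}

Our purpose is to give a short proof of Theorem~\ref{th:class}. It also yields the converse and the admissible inner products, both found in \cite{NZ1}. An inner product on a subspace of $\so(\ag)$ is \emph{standard} if it is proportional to the trace form $-\Tr(AB)$.

\begin{theorem}[\cite{NZ1}]\label{th:ip}
All the subspaces listed in Theorem~\ref{th:class} are non-singular. In cases \emph{(a), (b)} and \emph{(c)(i)} every inner product is admissible. In case \emph{(c)(ii)} the admissible inner products are the standard ones. In cases \emph{(d)} and \emph{(e)} they are those which are standard on $\Span(J_1,\dots,J_5)$ and make this subspace orthogonal to $J'$, and in case \emph{(e)} also to $J_6$.
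\end{theorem}

The proof in \cite{NZ1}, the only one we know of, first treats the case where $V$ acts irreducibly. A dimension estimate, the Radon--Hurwitz bound and classification results of Dynkin, Hsiang--Hsiang and Straume lead to a table of eighteen cases. These are examined in turn, and the irreducible pieces are then glued together. Riehm's theorem is used in both of the last two stages.

We split the problem differently. Take a nonzero $J\in V$ and a maximal abelian subalgebra $\tg\subset\Ng_J$. If $\tg$ centralizes a second direction in $V$, then every weight of $\ag$ is half a root of $\Ng_J$. This forces $\ag=\bh^p$ and $\Ng\supset\spg(1)^p$, and leads directly to the families (b), (c)(i), (d) and (e). If this never happens, the normalizer is transitive on the unit sphere of $V$, which is even-dimensional. A trace inequality then gives family (c) when $\dim V=3$, and Clifford type when $\dim V\ge5$. Apart from the basic theory of compact groups and their representations, we use only the two classical facts stated in Section~\ref{ss:facts}. No result of \cite{NZ1,Rie,Lau} is assumed.

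Several ideas are borrowed. From \cite{NZ1} we take the restriction to invariant subspaces (Lemma~\ref{l:restr}), the models for the examples in Section~\ref{s:examples}, the remark that an element of $\Ng$ of small rank centralizes $V$, and the test on a diagonal vector which ends Section~\ref{ss:cliff}. The trace inequality (Lemma~\ref{l:trace}) is a variant of the index criterion of Andreev, Vinberg and Elashvili \cite{AVE}. It concerns the same operator $N-J$ whose kernel is estimated in \cite[Section~5.2]{NZ1}. Testing on weight vectors whose weights do not differ by a root is a familiar device in invariant theory \cite{DK}, and weights equal to half a root play a similar role for symplectic representations \cite{Kno}.

Section~\ref{s:prelim} contains two general lemmas, and Section~\ref{s:examples} describes the examples. The two halves of the proof occupy Sections~\ref{s:plane} and~\ref{s:line}.

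\section{Preliminaries}
\label{s:prelim}

\subsection{Normalizer, centralizer and invariant subspaces}
\label{ss:inv}

Let $(V,\ip)$ be a non-singular GO-pair. The elements of $\SO(\ag)$ which preserve $V$ and $\ip$ under conjugation form a compact group with Lie algebra $\Ng$. Let $\sN$ be its identity component. The centralizer $\cC$ of $V$ in $\so(\ag)$ is an ideal of $\Ng$. Its orthogonal complement $\Pg\subset\Ng$ for the trace form is an ideal which acts faithfully on $V$. Thus $[\Pg,\cC]=0$ and $\Ng_J=\Pg_J\oplus\cC$, where $\Pg_J=\Pg\cap\Ng_J$.

A subspace $U\subset\ag$ is \emph{invariant} if $VU\subset U$. Then $U^\perp$ is invariant too, so $\ag$ is an orthogonal sum of \emph{irreducible} invariant subspaces. Two invariant subspaces are \emph{equivalent} if some linear isomorphism between them commutes with every element of $V$. For invariant $U$, put $\cC(U)=\{C\in\cC\mid CU^\perp=0\}$.

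By Schur's Lemma, the endomorphisms of an irreducible $U$ which commute with $V$ form an algebra isomorphic to $\br$, $\bc$ or $\bh$. The symmetric ones are scalars, so $\cC(U)$ is the imaginary part of this algebra. If the algebra is $\bh$ and $\dim U=4$, we call $U$ a \emph{quaternionic line}. For an orthogonal sum of pairwise inequivalent irreducible subspaces we have $\cC(\bigoplus U_i)=\bigoplus\cC(U_i)$.

If $\dim V\ge2$, every invariant $U\neq0$ satisfies
\begin{equation}\label{eq:dim}
\dim V<\dim U\qquad\text{and}\qquad 4\mid\dim U .
\end{equation}
Indeed, for $0\ne X\in U$ the map $J\mapsto JX$ embeds $V$ in $U\cap X^\perp$. Moreover $\dim U$ is even, and the Pfaffian of $J_{|U}$ has no zero on the connected set $V\setminus\{0\}$, so its degree $\frac12\dim U$ is even.

\begin{lemma}\label{l:restr}
If $U$ is invariant, then $\Pg U\subset U$, and $JX\in(\Pg_J\oplus\cC(U))X$ for all $J\in V$ and $X\in U$.
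\end{lemma}

\begin{proof}
Write $N\in\Ng$ as $N'+N''$, with $N'$ block diagonal and $N''$ off-diagonal relative to $U\oplus U^\perp$. For $J\in V$, the operator $[N'',J]$ is the off-diagonal part of $[N,J]\in V$, and hence is zero. So $N''\in\cC$. If $N\in\Pg$, then $N\perp N''$, which gives $N''=0$. If $N\in\cC$, then its block on $U$ belongs to $\cC(U)$. The second claim now follows by projecting \eqref{eq:GO} to $U$.
\end{proof}

\subsection{A trace inequality}

For a skew-symmetric operator $A$ preserving a subspace $U$, we write $\|A\|_U^2=-\Tr(A^2_{|U})$. This is the sum of the squared moduli of the eigenvalues of $A$ on $U$.

\begin{lemma}\label{l:trace}
Let $\h\subset\so(\ag)$ be a subalgebra preserving a subspace $U$, and let $J\in\so(\ag)$ commute with $\h$. If $JX\in\h X$ for all $X\in U$, then there is $N\in\h$ with
\[
\|J-N\|_U^2\le\|\ad_N\|_\h^2 .
\]
\end{lemma}

\begin{proof}
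Choose $X_0\in U$ with $\dim\h X_0$ maximal, and let $\m$ be a linear complement in $\h$ to the annihilator of $X_0$. For $X\in U$ near $X_0$, evaluation at $X$ is an isomorphism $\m\to\h X$. So the equation $N(X)X=JX$ has a unique solution $N(X)\in\m$, which depends smoothly on $X$. Put $N=N(X_0)$ and $A=N-J$. Differentiating the equation at $X_0$ in a direction $Y\in U$ gives $AY=-dN(Y)X_0$. Hence $AU\subset\h X_0$, and $\|A\|^2_U=\|A\|^2_{\h X_0}$.

Since $AX_0=0$, we have $A(MX_0)=[A,M]X_0=[N,M]X_0$ for $M\in\h$. Thus the restriction of $A$ to $\h X_0$ is a quotient of the operator $\ad_N$ on $\h$. Its eigenvalues, counted with multiplicity, are therefore among those of $\ad_N$.
\end{proof}

\subsection{Two classical facts}
\label{ss:facts}

We will use the following.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A closed connected subgroup of $\SO(2m+1)$, $m\geq1$, which is transitive on the unit sphere is either $\SO(2m+1)$, with isotropy group $\SO(2m)$, or conjugate to $G_2\subset\SO(7)$, with isotropy group $\SU(3)$ \cite{MS,Bor}.

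\item\label{F2} An irreducible system of $n$ anticommuting orthogonal complex structures is unique up to orthogonal equivalence and a simultaneous change of all $n$ signs \cite[Chapter~I, \S5]{LM}.
\end{enumerate}

\section{Examples}
\label{s:examples}

In this section we check that the subspaces in Theorem~\ref{th:class} are non-singular, and that the inner products in Theorem~\ref{th:ip} are admissible. On $\bh^p$, let $\s_i\cong\spg(1)$ act by right multiplication by $\Im\bh$ on the $i$-th summand and by zero on the others, and put $\s=\s_1\oplus\dots\oplus\s_p$. Since $ax=x(x^{-1}ax)$ for $x\neq0$, we have
\begin{equation}\label{eq:LR}
(L_{a_1},\dots,L_{a_p})X\in\s X\qquad\text{for all } a_1,\dots,a_p\in\Im\bh,\ X\in\bh^p .
\end{equation}

\subsection{\texorpdfstring{$\dim V\le3$}{dim V at most 3}}
\label{ss:ex3}

Non-singularity is clear in cases (a), (b) and (c)(i). In case (a) we have $J\in\Ng_J$, and in the other two $\s\subset\cC$ and \eqref{eq:LR} applies. So every inner product is admissible.

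For (c)(ii), recall that a real irreducible representation of $\so(3)$ either has odd dimension, or is quaternionic and has no zero weight. Hence $V$ is non-singular. Give it a standard inner product, and let $J=(\la_1L_a,\dots,\la_pL_a,\rho(a))$. Then $\Ng_J$ contains both $\s$ and $N=(L_a,\dots,L_a,\rho(a))$, and $(J-N)X\in\s X$ by \eqref{eq:LR}. This proves \eqref{eq:GO}.

\subsection{\texorpdfstring{$\dim\ag=8$}{dim a = 8}}
\label{ss:ex8}

Regard $\br^8$ as the space $\bh^2$ of rows. Let $\spg(2)\supset\s_1\oplus\s_2$ consist of the right multiplications by skew-Hermitian matrices, and let $\Sigma$ consist of the right multiplications by traceless Hermitian matrices. The space $\Sigma$ has a basis $S_1,\dots,S_5$ of anticommuting symmetric involutions, and $\Sp(2)$ acts on it by conjugation as $\SO(5)$. Both $\spg(2)$ and $\Sigma$ commute with the left multiplications $L_a$. We obtain a decomposition of $\spg(2)$-modules
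\begin{equation}\label{eq:so8}
\so(8)=\spg(2)\oplus L_{\Im\bh}\oplus L_{\mathrm i}\Sigma\oplus L_{\mathrm j}\Sigma\oplus L_{\mathrm k}\Sigma .
\end{equation}
As $\Sigma$ is absolutely irreducible, each submodule of dimension at most $7$ on which $\spg(2)$ acts non-trivially has the form
\[
V_{d,E}=L_d\Sigma\oplus L_E ,
\]
where $d\in\Im\bh$ is a unit vector and $E\subset\Im\bh$ is a subspace.

\begin{lemma}\label{l:sp2}
Every $\spg(2)$-invariant inner product on $V_{d,E}$ is admissible, and $V_{d,E}$ is non-singular if and only if $d\notin E$. If $d\perp E$, it is of Clifford type. The spaces $V_{d,E}$ with $d\notin E$ and $d\not\perp E$ are not of Clifford type, and up to conjugation they are those of Theorem~\ref{th:class}\emph{(d), (e)}.
\end{lemma}

\begin{proof}
Every element of $V_{d,E}$ is $\Sp(2)$-conjugate to $(L_{c+\mu d},L_{c-\mu d})$ for some $c\in E$ and $\mu\in\br$, and all these operators lie in $V_{d,E}$. They commute with $\s$, so \eqref{eq:LR} gives \eqref{eq:GO}. This normal form also shows that $V_{d,E}$ is non-singular exactly when $d\notin E$. It shows as well that all elements have scalar square, which is equivalent to Clifford type, exactly when $d\perp E$.

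Suppose $d\notin E$ and $d\not\perp E$. Let $w\in E$ be the unit vector orthogonal to $E\cap d^\perp$ with $\langle w,d\rangle>0$. Then $w=f\cos\theta+d\sin\theta$, with $f\perp d$ a unit vector and $0<\theta<\pi/2$. Put $e=fd$, so that $ef=d$. As $E\cap d^\perp$ is orthogonal to $d$ and $f$, either $E=\br w$ or $E=\Span(e,w)$. The operators
\[
J_i=L_dS_i\quad(1\le i\le5),\qquad J_6=L_e,\qquad J_7=L_f
\]
are anticommuting complex structures, and $J'=L_w$. So we get the spaces in (d) and (e), with any prescribed $\theta$. By \ref{F2} the choice of $J_1,\dots,J_7$ does not matter, since changing all seven signs replaces $V_{d,E}$ by its conjugate under $L_d$.
\end{proof}

By Schur's Lemma, the $\spg(2)$-invariant inner products in cases (d) and (e) are precisely those described in Theorem~\ref{th:ip}.

\section{Proof of Theorem~\ref{th:class} when a torus centralizes a plane}
\label{s:plane}

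If $\dim V=1$ we are in case (a). From now on $(V,\ip)$ is a non-singular GO-pair with $\dim V\ge2$. In this section we assume that
\begin{equation}\label{eq:plane}\tag{$*$}
\begin{gathered}
\text{for some nonzero $J\in V$, a maximal abelian subalgebra $\tg\subset\Ng_J$}\\
\text{commutes with an element $K\in V\setminus\br J$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{l:half}
One can identify $\ag$ with $\bh^p$ in such a way that $\s\subset\Ng_J$.
\end{lemma}

\begin{proof}
Decompose $\ag$ into the real weight spaces $\ag_\la=\ag_{-\la}$ of $\tg$. Thus $\tg\ag_0=0$, and for $\la\ne0$ each $H\in\tg$ acts on $\ag_\la$ as $\la(H)I_\la$, where $I_\la$ is a complex structure. The operators $J$ and $K$ preserve every $\ag_\la$ and commute with $I_\la$. Let $\Ng_J=\tg\oplus\bigoplus\h_\beta$ be the real root decomposition, with $\h_\beta=\h_{-\beta}$, and put $\h_\beta=0$ if $\beta$ is not a root. The space $\h_\beta\ag_\la\subset\ag_{\la+\beta}+\ag_{\la-\beta}$ is orthogonal to $\ag_\la$ unless $\beta=\pm2\la$. Applying the orthogonal projection $\pi_\la\colon\ag\to\ag_\la$ to \eqref{eq:GO}, we get
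\begin{equation}\label{eq:proj}
JX\in\pi_\la\big((\tg\oplus\h_{2\la})X\big)\qquad\text{for all }X\in\ag_\la .
\end{equation}
In particular $J\ag_0=0$, so $\ag_0=0$.

\emph{For every weight $\la$, the form $2\la$ is a root.} Take an eigenvector $X$ of the skew-Hermitian operator $K$ on $(\ag_\la,I_\la)$, so that $KX\in\br I_\la X$. If $2\la$ were not a root, \eqref{eq:proj} would give $JX\in\br I_\la X$ as well. A non-trivial combination of $J$ and $K$ would then annihilate $X$, contrary to non-singularity.

Fix a weight $\la$, let $H_\beta\in\tg$ be the coroot of $\beta=2\la$, and put $\s_\la=\br H_\beta\oplus\h_\beta\cong\spg(1)$. Let $\mu\ne\pm\la$ be another weight, and let $\gamma=2\mu$. Weights take integer values on coroots, so the Cartan integers $\gamma(H_\beta)=2\mu(H_\beta)$ and $\beta(H_\gamma)=2\la(H_\gamma)$ are both even. Their product lies in $\{0,1,2,3\}$, so they vanish. Hence $H_\beta$ is zero on $\ag_\la^\perp$, while it equals $I_\la$ on $\ag_\la$. The $\s_\la$-module $\ag$ therefore has only the weights $0$ and $\pm1$. It follows that $\s_\la$ annihilates $\ag_\la^\perp$, and that $\ag_\la=\bh^k$ with $\s_\la$ acting by right multiplication by $\Im\bh$.

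It remains to show that $k=1$. On $\ag_\la$ the operator $J$ is $\bh$-linear, and $JX\in X\Im\bh$ for all $X$ by \eqref{eq:proj}. Suppose $X,Y\in\ag_\la$ are independent over $\bh$, with $JX=Xa$ and $JY=Yb$. For each $q\in\bh$, the vector $J(X+Yq)=Xa+Ybq$ is a right multiple of $X+Yq$, so $bq=qa$. Then $a=b$ is both central and imaginary. Hence $JX=0$, a contradiction.
\end{proof}

\begin{proposition}\label{p:plane}
If \eqref{eq:plane} holds, then either $V$ is as in Theorem~\ref{th:class}\emph{(b)} or \emph{(c)(i)}, or one can identify $\ag$ with $\bh^2$ so that $\spg(2)\subset\Ng$ and $V=V_{d,E}$.
\end{proposition}

\begin{proof}
Identify $\ag$ with $\bh^p$ as in Lemma~\ref{l:half}. If $[\s,V]=0$, then every element of $V$ has the form $(L_{a_1},\dots,L_{a_p})$ with $a_s\in\Im\bh$. By non-singularity, each of the $p$ resulting maps $V\to\Im\bh$ is injective. This is case (b) or (c)(i).

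Otherwise $[R,A]\ne0$ for some $A\in V$ and some $R$ in one of the $\s_i$. The operator $[R,A]$ lies in $V$, so it is invertible. Since $R$ has rank $4$, this forces $p\le2$. If $p=1$, then $\s$ is a simple ideal of $\so(4)$, so $[\s,V]=\s$. Then $V\supset\s\oplus\br J$, contradicting \eqref{eq:dim}.

So $p=2$. If $\Ng$ preserved the two summands of $\bh^2$, then so would $A$, by \eqref{eq:GO}, and $[R,A]$ would have rank at most $4$. Thus $\Ng$ is not block diagonal. The off-diagonal part of $\so(8)$ is spanned by the subspaces
\[
M_u=\{(x,y)\mapsto(-\bar u y\bar q,\,uxq)\mid q\in\bh\},\qquad u\in\bh,\ |u|=1 .
\]
Under $\s\cong\so(4)$ it is the sum of four copies of the absolutely irreducible module $\br^4$, and the $M_u$ are its irreducible submodules. The module $\br^4$ does not occur in the block diagonal part. Hence $\Ng$, being an $\s$-module, contains some $M_u$. Replacing the coordinate $y$ by $\bar uy$, which does not affect $\s$, we may assume $u=1$. Then $\Ng\supset\s\oplus M_1=\spg(2)$. This algebra acts non-trivially on $V$, and $\dim V\le7$ by \eqref{eq:dim}. So $V=V_{d,E}$ by Section~\ref{ss:ex8}.
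\end{proof}

Together with Lemma~\ref{l:sp2}, this proves Theorem~\ref{th:class} when \eqref{eq:plane} holds.

\section{Proof of Theorems~\ref{th:class} and~\ref{th:ip}}
\label{s:line}

The following proposition, proved in Sections~\ref{ss:prep}--\ref{ss:cliff}, completes the proof of Theorem~\ref{th:class}.

\begin{proposition}\label{p:line}
If \eqref{eq:plane} fails, then $\dim V$ is odd and $\ip$ is standard. If $\dim V=3$, then $V$ is as in Theorem~\ref{th:class}\emph{(c)}. If $\dim V\ge5$, then $V$ is of Clifford type.
\end{proposition}

\subsection{Preparation}
\label{ss:prep}

Take a unit vector $J\in V$ on a principal orbit of $\sN$, and a maximal abelian subalgebra $\tg\subset\Ng_J$. Since \eqref{eq:plane} fails, the zero weight space of $\tg$ in $V$ is $\br J$. So $\dim V=2m+1$ with $m\ge1$. The isotropy algebra $\Ng_J$ acts trivially on the normal space to the principal orbit, and hence this normal space is $\br J$. The orbit is thus open and closed in the unit sphere, and $\sN$ is transitive on that sphere. Consequently $\ip$ is standard and $V=[\Pg,V]$. By \ref{F1}, either $\Pg$ acts on $V$ as $\so(2m+1)$, or $m=3$ and it acts as $\g_2$.

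The next lemma removes the centralizer from the trace inequality.

\begin{lemma}\label{l:pure}
Let $U\subset\ag$ be an orthogonal sum of pairwise inequivalent irreducible subspaces $U_i$, none of which is a quaternionic line. For every $J\in V$ there is $P\in\Pg_J$ with
\[
\|J-P\|_U^2\le\|\ad_P\|^2_{\Pg_J}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:restr}, we can apply Lemma~\ref{l:trace} to $\h=\Pg_J\oplus\bigoplus\cC(U_i)$. Write the resulting element as $N=P+\sum C_i$. For the trace form, $\cC$ is orthogonal to $\Pg$, and also to $V=[\Pg,V]$ because $[\Pg,\cC]=0$. As $C_i$ vanishes on $U_i^\perp$, the inequality becomes
\[
\|J-P\|_U^2+\sum\|C_i\|_{U_i}^2\le\|\ad_P\|_{\Pg_J}^2+\sum\|\ad_{C_i}\|^2_{\cC(U_i)} .
\]
It suffices to show that $\|\ad_{C_i}\|^2_{\cC(U_i)}\le\|C_i\|^2_{U_i}$. This is clear if $\cC(U_i)$ is abelian. Otherwise $C_i$ is an imaginary quaternion $q$, the two sides are $8|q|^2$ and $|q|^2\dim U_i$, and $\dim U_i\ge8$.
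\end{proof}

\subsection{\texorpdfstring{$\dim V=3$}{dim V = 3}}
\label{ss:three}

Here $V$ is the adjoint module of $\Pg\cong\so(3)$. Choose a Lie algebra isomorphism $a\mapsto P_a$ of $\Im\bh$ onto $\Pg$ and a linear isomorphism $a\mapsto J_a$ onto $V$ such that $[P_a,J_b]=J_{[a,b]}$. Decompose $\ag$ orthogonally into irreducible subspaces. Each is preserved by $\Pg$, which acts on it non-trivially because $V=[\Pg,V]$.

On a quaternionic line, both $V$ and $\Pg$ commute with the quaternionic structure, and so act by left multiplications. All automorphisms of $\Im\bh$ are inner, so we can identify the line with $\bh$ in such a way that $P_a=L_a$ on it. By Schur's Lemma, $J_a=\la_sL_a$ there, for some $\la_s\ne0$.

Let $W$ be the sum of the remaining summands. If $W=0$, we are in case (c)(i). Otherwise let $U\subset W$ be the sum of one summand from each equivalence class. The centralizer of $J_{\mathrm i}$ in $\Pg$ is the abelian algebra $\br P_{\mathrm i}$, so Lemma~\ref{l:pure} gives $J_{\mathrm i}=\la P_{\mathrm i}$ on $U$, necessarily with $\la\ne0$. Taking brackets with $\Pg$, we get $J_a=\la P_a$ on $U$ for all $a$. Rescale the map $a\mapsto J_a$ so that $\la=1$. The identity $[J_a,J_b]=J_{[a,b]}$ then holds on $U$, and by equivalence on all of $W$. So $\rho(a)=(J_a)_{|W}$ is a representation of $\so(3)$. By non-singularity its irreducible summands have even dimension, and hence are quaternionic. None has dimension $4$, as it would be a quaternionic line. This is case (c)(ii).

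\subsection{\texorpdfstring{$\dim V\ge5$}{dim V at least 5}}
\label{ss:cliff}

Now $\Pg$ is simple. Let $U\subset\ag$ be an irreducible invariant subspace. Its $\Pg$-isotypic components are preserved by $\Pg\oplus\cC(U)$, and hence by $V$, by Lemma~\ref{l:restr}. So $U$ is an isotypic $\Pg$-module, and it is non-trivial because $V=[\Pg,V]$. All representations of $\so(2m+1)$ and $\g_2$ are self-dual, so $U\otimes\bc$ is isotypic as well.

By \eqref{eq:dim}, $U$ is not a quaternionic line. The $\Pg$-modules $V$ and $\Pg$ are irreducible of different dimensions, and so are orthogonal for the invariant form $\Tr((AB)_{|U})$. Thus for $J\ne0$, Lemma~\ref{l:pure} provides $P\in\Pg_J$ with
\[
\|P\|_U^2<\|J\|_U^2+\|P\|_U^2\le\|\ad_P\|_{\Pg_J}^2=\kappa\,\|\ad_P\|_V^2 .
\]
The last equality is the usual formula for the Killing form, with $\kappa=2m-2$ for $\Pg_J=\so(2m)$ and $\kappa=3$ for $\Pg_J=\su(3)\subset\so(6)$. Invariant quadratic forms on $\Pg$ are proportional, and therefore
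\begin{equation}\label{eq:index}
\|P\|_U^2<\kappa\,\|\ad_P\|_V^2\qquad\text{for all nonzero }P\in\Pg .
\end{equation}

\smallskip
\emph{Step 1: $\Pg$ is not $\g_2$.} Suppose it is, and give the short roots length $1$. The nonzero weights of $V$ are the six short roots. Summing \eqref{eq:index} over an orthonormal basis of a Cartan subalgebra gives $\sum|\mu|^2<18$, where $\mu$ runs over the weights of $U\otimes\bc$ with multiplicity. A nonzero weight of $\g_2$ has at least six Weyl conjugates, and $|\mu|^2\ge3$ unless it is a short root. So $U$ is a sum of at most two copies of $\br^7$. This contradicts \eqref{eq:dim}.

\smallskip
Hence $\Pg$ acts as $\so(V)$. For orthonormal $J,K\in V$, let $P(J,K)$ be the element $P\in\Pg$ which satisfies $[P,J]=K$ and $[P,K]=-J$ and commutes with $\{J,K\}^\perp\subset V$.

\smallskip
\emph{Step 2: $P(J,K)^2=-\frac14\id$.} Take an orthonormal basis $K_0,\dots,K_{2m}$ of $V$ with $K_1=J$ and $K_2=K$. The elements $P_i=P(K_{2i-1},K_{2i})$, $1\le i\le m$, span a Cartan subalgebra. In the corresponding coordinates, the highest weight of $U\otimes\bc$ is $(a_1,\dots,a_m)$, with $a_1\ge\dots\ge a_m\ge0$ and $2a_i\in\mathbb Z$.

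Suppose $a_m=0$. Then the highest weight space is annihilated by the subalgebra $\so(3)$ of the short simple root, which contains $P(K_0,K_{2m})$. This space is also preserved by $K_0$, which commutes with all the $P_i$. So it is annihilated by $K_{2m}=[P(K_0,K_{2m}),K_0]$, contrary to non-singularity.

Thus $a_m>0$, and the $2^m$ weights $(\pm a_1,\dots,\pm a_m)$ are distinct. From \eqref{eq:index} we get
\[
2^ma_1^2\le\|P_1\|_U^2<4(m-1)\le2^m .
\]
So $a_1<1$, and all the $a_i$ equal $\frac12$. Every weight of $U\otimes\bc$ is then of the form $(\pm\frac12,\dots,\pm\frac12)$, and $P_1^2=-\frac14\id$ on $U$. As $U$ was arbitrary, this holds on $\ag$.

\smallskip
\emph{Step 3: each irreducible summand is a Clifford module.} Let $P=P(J,K)$. By Step~2, $0=[P^2,K]=-(PJ+JP)$. Hence
\begin{equation}\label{eq:PJ}
K=[P,J]=2PJ\qquad\text{and}\qquad K^2=-4P^2J^2=J^2 .
\end{equation}
Any two unit vectors of $V$ are orthogonal to a common third one, so all unit vectors have the same square. This square is symmetric and negative definite, and commutes with $V$. On each irreducible $U$ we therefore have $J^2=-t_U^2\langle J,J\rangle\,\id$ for all $J\in V$, with a constant $t_U>0$.

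\smallskip
\emph{Step 4: all irreducible summands are equivalent.} Suppose two orthogonal irreducible subspaces $U$ and $U'$ are inequivalent. By Step~3 and \ref{F2}, there is an isometry $\phi\colon U\to U'$ with $J\phi=t\phi J$ for all $J\in V$, where $t=\pm t_{U'}/t_U$. By assumption $t\ne1$. Since $P(J,K)=\frac12KJ^{-1}$ by \eqref{eq:PJ}, the map $\phi$ commutes with $\Pg$.

Fix a nonzero $Y\in U$, and apply Lemma~\ref{l:restr} to the vector $Y+\phi Y$ of $U\oplus U'$. For each $J\in V$ we obtain $P\in\Pg$, $C\in\cC(U)$ and $C'\in\cC(U')$ with
\[
JY=PY+CY,\qquad tJY=PY+\phi^{-1}C'\phi Y .
\]
The operator $\phi^{-1}C'\phi$ is skew-symmetric and commutes with $V$ on $U$. Subtracting, we find $(1-t)JY\in\cC(U)Y$. Then $\dim V\le\dim\cC(U)\le3$, a contradiction.

\smallskip
So $t_U$ is the same for all summands, and $V$ is of Clifford type. This proves Proposition~\ref{p:line}, and with it Theorem~\ref{th:class}. \qed

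\subsection{Admissible inner products}

To prove Theorem~\ref{th:ip}, it remains to show that in cases (c)(ii), (d) and (e) the only admissible inner products are those found in Section~\ref{s:examples}. Let $\ip$ be admissible.

In case (c)(ii), $\dim V=3$ and $\ag$ has an irreducible summand of dimension greater than $4$. So \eqref{eq:plane} fails by Proposition~\ref{p:plane}, and $\ip$ is standard by Proposition~\ref{p:line}.

In cases (d) and (e), $V=V_{d,E}$ has dimension at least $6$ and is not of Clifford type. By Propositions~\ref{p:plane} and~\ref{p:line}, $\Ng$ contains a subalgebra isomorphic to $\spg(2)$. We claim that the normalizer of $V$ in $\so(8)$ lies in $\spg(2)\oplus L_{\Im\bh}$. This implies that the subalgebra is the first summand of \eqref{eq:so8}, so that $\ip$ is $\spg(2)$-invariant, as required.

If the claim is false, the normalizer, being an $\spg(2)$-module, contains $L_u\Sigma$ for some nonzero $u\in\Im\bh$. Bracketing $L_uS_1$ with $L_E$ and with $L_dS_1$ gives $[u,E]\subset\br d$ and $[u,d]\in E$. Choose $w\in E$ with $w\not\perp d$. The vector $[u,w]\in\br d$ is orthogonal to $w$, so it vanishes, and we may take $u=w$. Then $[w,[w,d]]\in\br d$ is also orthogonal to $w$, and vanishes too. Hence $d\in\br w\subset E$, a contradiction. \qed

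\end{document}
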